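\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Om}{\Omega}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Ind}{\operatorname{Ind}}
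\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Ktop}{K^{\operatorname{top}}}

\begin{document}

\title[A $K$-theory formula and its converse]{On the $K$-theory formula of Cuntz, Echterhoff and Li and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable group $G$ act on a totally disconnected space $\Omega$. Cuntz, Echterhoff and Li expressed the $K$-theory of $(A\otimes C_0(\Omega))\rtimes_rG$ as a sum over stabilizer groups, assuming that $\Omega$ has an invariant regular basis and that $G$ satisfies the Baum-Connes conjecture with coefficients. We replace the first hypothesis by a weaker one, which is necessary and sufficient. We then prove that the resulting formula is equivalent to the Baum-Connes conjecture with coefficients whenever $G$ embeds coarsely into Hilbert space or has a finite dimensional classifying space for proper actions. For every countable group it implies the conjecture modulo every prime. For discrete subgroups of $\GL_n$ over a local field, and for all subgroups of $\GL_n(\overline{\mathbb Q})$, the original formula is already equivalent to the conjecture. We also give applications to semigroup crossed products without the independence condition.
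\end{abstract}

\maketitle

\section{Introduction}

For a totally disconnected locally compact space $\Om$, the group $K_0(C_0(\Om))$ is the group $C_c(\Om,\ZZ)$ of continuous integer valued functions with compact support. A \emph{regular basis} of $\Om$ is a family $(V_i)_{i\in I}$ of compact open sets which is closed under non-empty intersections and whose characteristic functions form a basis of this group. Suppose that a countable group $G$ acts on $\Om$ and permutes the $V_i$, with stabilizers $G_i$. For every $G$-algebra $A$ the maps $a\mapsto a\otimes 1_{V_i}$ give a homomorphism
\begin{equation}\label{eq-formula}
\Phi_A:\bigoplus_{[i]\in G\backslash I}K_*(A\rtimes_rG_i)\longrightarrow K_*\big((A\otimes C_0(\Om))\rtimes_rG\big).
\end{equation}
Cuntz, Echterhoff and Li proved that $\Phi_A$ is bijective if $G$ satisfies the Baum-Connes conjecture with coefficients \cite[Theorem 3.12, Corollary 3.14]{CEL}. They deduced from this their formula for crossed products by semigroups, where the regular basis comes from the independence of the constructible right ideals.

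The theorem has since been carried over to inverse semigroups and partial actions by Norling \cite{Nor} and Li \cite{Li}, and to ample groupoids by Miller \cite{Mil} and by Li and Miller \cite{LM}. The basis in these papers is indexed by a semilattice or, in \cite{LM}, by a locally finite weak semilattice. All of them use the Baum-Connes conjecture, which is false in general \cite{HLS,OAI}. Li and Miller also obtained a converse: for exact subgroups of Garside groups, the formula for all regular bases and all $A$ implies the conjecture with coefficients.

In this paper we ask to what extent the two hypotheses are necessary. We start with the one on $\Om$. Call an invariant family $(V_i)_{i\in I}$ of compact open sets a \emph{cyclic basis} if the following holds.
\begin{itemize}
\item[(CB)] For every $g\in G$ of finite order $n$, the functions $1_{V_i}$ with $gi=i$ restrict to a basis of the $\ZZ[1/n]$-module $C_c(\Om^g,\ZZ[1/n])$.
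\end{itemize}
Nothing is required of the intersections of the $V_i$. The condition makes sense, more generally, for families of integer valued functions or of virtual vector bundles, and we admit these as well. For torsion-free $G$, a cyclic basis exists precisely when $C_c(\Om,\ZZ)$ is a permutation module.

Our first result, Theorem \ref{thm-formula}, says that for a group satisfying the conjecture with coefficients,
\[
\Phi_A\text{ is bijective for all }A\quad\Longleftrightarrow\quad\text{the family is a cyclic basis.}
\]
Under the strong Baum-Connes conjecture we get a $KK$-equivalence, without the assumptions on the bootstrap class or on torsion made in \cite{CEL}. Regular bases are cyclic bases, and so are those coming from locally finite weak semilattices. On the other hand, every non-amenable group acts on a compact space which has a cyclic basis of compact open sets but no invariant basis of either of these two kinds.

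We then turn to the hypothesis on $G$. Consider the following two properties, both of which follow from the Baum-Connes conjecture with coefficients.
\begin{itemize}
\item[(K)] $\Phi_A$ is bijective for every $A$ and every cyclic basis of every totally disconnected $G$-space.
\item[(KR)] The same holds for every invariant regular basis.
\end{itemize}
We prove the following converse statements.
\begin{enumerate}
\item If $G$ embeds coarsely into Hilbert space, in particular if $G$ is exact, then (K) is equivalent to the conjecture with coefficients. In fact there is one compact $G$-space, with a cyclic basis of compact open sets, for which $\Phi_A$ is bijective if and only if the conjecture holds for $A$ (Theorem \ref{thm-coarse}).
\item The equivalence also holds if $G$ has a finite dimensional classifying space for proper actions (Theorem \ref{thm-general}).
\item For an arbitrary countable group, (K) implies that the assembly map for every $A$ is an isomorphism in $K$-theory with finite coefficients (Theorem \ref{thm-general}).
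\item If $G$ is a discrete subgroup of $\GL_n$ over a local field, or any subgroup of $\GL_n(\overline\QQ)$, then (KR) is equivalent to the conjecture with coefficients (Theorem \ref{thm-linear}).
\end{enumerate}
So for $\SL_3(\ZZ)$, removing the Baum-Connes hypothesis from the theorem in \cite{CEL} is the same as proving that hypothesis. We do not obtain the rational part of (3) for arbitrary groups. Our setting is that of global actions of countable discrete groups; we do not treat the locally compact groups allowed in \cite{CEL}, nor the partial actions and groupoids of \cite{Li,LM}.

We collect some tools in \S\ref{sec-prel}. The formula is proved in \S\ref{sec-K} and applied to semigroups in \S\ref{sec-semi}. In \S\ref{sec-convex} we produce cyclic bases by cutting convex sets along hyperplanes, which gives (1). Statements (2) and (3) are proved in \S\ref{sec-general}, the latter by means of Adams' self-maps of Moore spaces. Linear groups are the subject of \S\ref{sec-linear}. The appendix supplies a construction of measures needed there.

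\section{Preliminaries on crossed products and totally disconnected spaces}\label{sec-prel}

Throughout, $G$ is a countable discrete group, $G$-sets are countable, $G$-algebras are separable, and $G$-spaces are second countable, locally compact and Hausdorff. For a finite group $H$ we put $K^H_*(B)=K_*(B\rtimes H)$ and $K_H^*(X)=K^H_*(C_0(X))$. For a $G$-set $I$ we have the standard identifications
\begin{equation}\label{eq-adj}
KK^G(C_0(I),B)\cong\prod_{[i]\in G\backslash I}KK^{G_i}(\CC,B)
\end{equation}
and $K_*((A\otimes C_0(I))\rtimes_rG)\cong\bigoplus_{[i]}K_*(A\rtimes_rG_i)$.

A class in $KK^G$ is a \emph{weak equivalence} if it is invertible in $KK^H$ for all finite subgroups $H$. As in \cite{CEL}, the \emph{strong} Baum-Connes conjecture asserts that $\CC$ is $KK^G$-equivalent to a proper $G$-algebra. We need the following facts. The first two are from \cite{MN}; see also \cite{CEO}. The third is Tu's theorem \cite{Tu}; see also \cite{STY}.

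\begin{proposition}\label{prop-BC}
\begin{enumerate}
\item There is a $G$-algebra $N$ such that, with $O_*(B):=K_*((N\otimes B)\rtimes_rG)$, the assembly map fits into a long exact sequence
\[
\cdots\to\Ktop_*(G;B)\to K_*(B\rtimes_rG)\to O_*(B)\to\cdots
\]
which is natural for $KK^G$-classes. Thus the Baum-Connes conjecture holds for $B$ if and only if $O_*(B)=0$.
\item Weak equivalences induce isomorphisms on $\Ktop_*(G;\cdot)$. Under the strong Baum-Connes conjecture they are invertible in $KK^G$.
\item We have $O_*(A\otimes C_0(X))=0$ for all $A$ if the groupoid $X\rtimes G$ is amenable (for instance proper), or if $X$ is compact and $X\rtimes G$ carries a continuous proper function of negative type.
\end{enumerate}
\end{proposition}

The functor $O_*$ commutes with inductive limits with injective connecting maps. For non-exact groups we shall get six-term sequences for $O_*$ from the next lemma.

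\begin{lemma}\label{lem-exact}
Let $X$ be a compact $G$-space and let $X'=X_1\cup\dots\cup X_m$, where each $X_j$ is an equivariant retract of $X$. For every $G$-algebra $B$ the sequence
\[
0\to B\otimes C_0(X\smallsetminus X')\to B\otimes C(X)\to B\otimes C(X')\to0
\]
remains exact after taking reduced crossed products.
\end{lemma}
\begin{proof}
For $m=1$ the sequence splits equivariantly. In general $C(X')$ embeds into $\bigoplus_jC(X_j)$, and reduced crossed products preserve embeddings. So the kernel in question is the intersection of the ideals $(B\otimes C_0(X\smallsetminus X_j))\rtimes_rG$. It equals their product, which is $(B\otimes C_0(X\smallsetminus X'))\rtimes_rG$.
\end{proof}

\begin{lemma}\label{lem-limit}
Let a finite group $H$ act on a totally disconnected space $\Om$. Then $\Om^+=\Om\cup\{\infty\}$ is the projective limit of a sequence of finite pointed $H$-sets $T_m$ such that the maps $\Om^+\to T_m$, and hence the maps $T_{m+1}\to T_m$, have pointed equivariant sections.
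\end{lemma}
\begin{proof}
It suffices to refine a given finite clopen partition of $\Om^+$ to an invariant one which has an invariant set of representatives containing $\infty$. Each point $\omega$ has a clopen neighborhood $U_\omega$ inside a member of the given partition, with $hU_\omega=U_\omega$ if $h\omega=\omega$ and $hU_\omega\cap U_\omega=\emptyset$ otherwise. Choose $\omega_1=\infty,\omega_2,\dots,\omega_l$ in distinct orbits so that the sets $HU_{\omega_j}$ cover $\Om^+$. As $H\backslash\Om^+$ is totally disconnected, there is a partition into invariant clopen sets $W_j$ with $\omega_j\in W_j\subseteq HU_{\omega_j}$. Take the sets $h(W_j\cap U_{\omega_j})$, with representatives $h\omega_j$.
\end{proof}

By continuity of $K$-theory, $K^1_H(\Om)=0$, and every class in $K^0_H(\Om)$ is a difference of two equivariant vector bundles with compact support. Here and below the rank of a bundle is finite and locally constant.

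\section{$K$-theory of crossed products by actions with a cyclic basis}\label{sec-K}

Let $\Om$ be a totally disconnected $G$-space and $I$ a $G$-set. By an \emph{invariant family} we mean a $\ZZ/2$-graded Hermitian $G$-vector bundle $\xi$ over $I\times\Om$ whose restrictions $\xi_i$ to the sets $\{i\}\times\Om$ have compact support. The direct sum of the section modules of the $\xi_i$ is a graded equivariant Hilbert $C_0(\Om)$-module on which $C_0(I)$ acts by compact operators. With the zero operator it defines a class
\[
x_\xi\in KK^G(C_0(I),C_0(\Om)).
\]
We let $\Phi_A$ in \eqref{eq-formula} be the map induced by the descent of $[\id_A]\otimes x_\xi$.

For $g\in G$ of finite order $n$ put $\Lambda_n=\ZZ[e^{2\pi i/n},1/n]$. The graded trace of $g$ on the fibers over the fixed points gives a map
\[
\tr_g:K^0_{\langle g\rangle}(\Om)\to C_c(\Om^g,\Lambda_n).
\]

\begin{definition}\label{def-cyclic}
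An invariant family $\xi$ is a \emph{cyclic basis} if, for every $g\in G$ of finite order $n$, the functions $\tr_g\xi_i$, $i\in I^g$, form a basis of the $\Lambda_n$-module $C_c(\Om^g,\Lambda_n)$.
\end{definition}

\begin{remark}\label{rem-functions}
An equivariant map $i\mapsto f_i$ from $I$ to $C_c(\Om,\ZZ)$ defines an invariant family. Its fiber at $(i,\omega)$ is $\CC^{|f_i(\omega)|}$, graded by the sign of $f_i(\omega)$, and $G$ identifies the fibers by identity maps. For the characteristic functions of a regular basis, $x_\xi$ is the class used in \cite{CEL}. We have $\tr_g\xi_i=f_i|_{\Om^g}$. Since $\Lambda_n$ is free over $\ZZ[1/n]$, we may replace $\Lambda_n$ by $\ZZ[1/n]$ for such families, as in (CB). In particular, for torsion-free $G$ there is a cyclic basis indexed by $I$ if and only if $C_c(\Om,\ZZ)\cong\ZZ[I]$ as $G$-modules.
\end{remark}

\begin{example}\label{ex-regular}
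An invariant regular basis is a cyclic basis. To see this, let $g$ have finite order and let $J\subseteq I$ be finite, $g$-invariant and closed under non-empty intersections. The span $D_J$ of the $1_{V_i}$, $i\in J$, has characters $\chi_j$, $j\in J$, where $\chi_j(1_{V_i})=1$ exactly if $V_j\subseteq V_i$ \cite[Lemma 3.8]{CEL}. The characters fixed by $g$ correspond to $J^g$, and the matrix $(\chi_j(1_{V_i}))_{i,j\in J^g}$ is unitriangular. Passing to the limit over $J$ shows that the $1_{V_i}$, $i\in I^g$, restrict to a basis of $C_c(\Om^g,\ZZ)$. The same argument applies to the locally finite weak semilattices of \cite[\S2]{LM}, with $J$ closed under maximal lower bounds.
\end{example}

The next two proofs follow the localization method of Segal \cite{Seg}. That cyclic subgroups detect equivalences in equivariant $KK$-theory is known in much greater generality \cite{AK}; we include the short argument needed here. For a finite group $H$ let $V_H=\ell^2(H)\ominus\CC1$ and
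\[
e_H=\sum_k(-1)^k[\textstyle\bigwedge^kV_H]\in R(H).
\]
The character of $e_H$ at $h$ is $\det(1-h|_{V_H})$. This is $|H|$ if $h$ generates $H$, and $0$ otherwise.

\begin{lemma}\label{lem-local}
Let $H=\langle g\rangle$ have order $n$. Then $\tr_g$ induces an isomorphism $K^0_H(\Om)[1/e_H]\cong C_c(\Om^g,\Lambda_n)$.
\end{lemma}
\begin{proof}
Evaluation at $g$ maps $R(H)$ onto $\ZZ[e^{2\pi i/n}]$ and sends $e_H$ to $n$. By Galois conjugation, an element of the kernel vanishes at all generators, so it is annihilated by $e_H$. This settles the case of a point. For a proper subgroup $L$, the element $e_H$ acts as zero on $K^0_H(H/L)=R(L)$. So the lemma holds for finite $H$-sets. The general case follows from Lemma \ref{lem-limit}, because fixed points commute with projective limits.
\end{proof}

\begin{proposition}\label{prop-finite}
For an invariant family $\xi$ the following are equivalent:
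\begin{enumerate}
\item $\xi$ is a cyclic basis;
\item $x_\xi$ induces an isomorphism $K^0_H(I)\to K^0_H(\Om)$ for all finite $H\subseteq G$;
\item $x_\xi$ is a weak equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
For $H=\langle g\rangle$, inverting $e_H$ turns the map in (2) into the $\Lambda_n$-linear map
\begin{equation}\label{eq-local}
C_c(I^g,\Lambda_n)\to C_c(\Om^g,\Lambda_n),\qquad\delta_i\mapsto\tr_g\xi_i.
\end{equation}
Hence (3) $\Rightarrow$ (2) $\Rightarrow$ (1).

Assume (1), and let $D$ be a cone of $x_\xi$ in the triangulated category $KK^G$. We show $K^H_*(D)=0$ by induction on $|H|$. The unit sphere $S(V_H)$ is a finite $H$-complex whose stabilizers are proper subgroups. So $K^H_*(D\otimes C(S(V_H)))=0$ by the induction hypothesis. The exact sequence for the unit ball and its boundary, together with equivariant Bott periodicity, shows that $e_H$ acts bijectively on $K^H_*(D)$. If $H$ is not cyclic, then $e_H=0$ and we are done. If $H$ is cyclic, then $K^H_*(D)=K^H_*(D)[1/e_H]$, which vanishes because \eqref{eq-local} is bijective.

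Now fix a finite subgroup $H$. By \eqref{eq-adj} we have $KK^H_*(C_0(T),D)=0$ for every $H$-set $T$, in particular for $T=I$. The sections in Lemma \ref{lem-limit} give equivariant homomorphisms $C_0(\Om)\to C_0(T_m\smallsetminus\{\infty\})\subseteq C_0(\Om)$ which converge pointwise to the identity. So the Milnor sequence applies to this inductive limit \cite[\S2]{MN}, and gives $KK^H_*(C_0(\Om),D)=0$. It follows that $KK^H(D,D)=0$, which is (3).
\end{proof}

\begin{theorem}\label{thm-formula}
Let $\xi$ be an invariant family on the totally disconnected $G$-space $\Om$, indexed by $I$.
\begin{enumerate}
\item Suppose that $\xi$ is a cyclic basis. Then
\[
\Phi_A:\bigoplus_{[i]\in G\backslash I}K_*(A\rtimes_rG_i)\to K_*\big((A\otimes C_0(\Om))\rtimes_rG\big)
\]
is bijective if and only if $x_\xi$ induces an isomorphism
\[
O_*(A\otimes C_0(I))\to O_*(A\otimes C_0(\Om)).
\]
In particular, $\Phi_A$ is bijective if $G$ satisfies the Baum-Connes conjecture for $A\otimes C_0(I)$ and $A\otimes C_0(\Om)$. Under the strong conjecture, $\Phi_A$ is induced by a $KK$-equivalence for every $A$.
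\item Conversely, if $\Phi_A$ is bijective for all $A$, then $\xi$ is a cyclic basis.
\end{enumerate}
\end{theorem}
\begin{proof}
For a cyclic basis, $[\id_A]\otimes x_\xi$ is a weak equivalence. So (1) follows from Proposition \ref{prop-BC} and the five lemma. For (2) take $A=C_0(G/H)$ with $H$ finite. Green's imprimitivity theorem identifies $\Phi_A$ with the map in Proposition \ref{prop-finite}(2).
\end{proof}

\begin{example}
The elements $g\neq1$ cannot be left out of Definition \ref{def-cyclic}. Let $\ZZ/2$ act on three points by exchanging the last two. The functions $(3,1,1)$, $(1,1,0)$ and $(1,0,1)$ form an invariant basis of $\ZZ^3$. It is not a cyclic basis, since $3$ is not a unit of $\ZZ[1/2]$. So an equivariant unimodular matrix need not give an equivariant $KK$-equivalence, and \cite[Lemma 7.2]{CEL} needs a further hypothesis. By Example \ref{ex-regular}, the triangular matrices to which it is applied in that paper cause no difficulty.
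\end{example}

\section{$K$-theory of semigroup crossed products without independence}\label{sec-semi}

Let $P\subseteq G$ be a submonoid, with group of units $P^*$. We use the notation of \cite[\S4]{CEL}. Thus $\Om_{P\subseteq G}$ is the spectrum of the subalgebra of $\ell^\infty(G)$ generated by the projections $E_{gP}=1_{gP}$. For a $G$-algebra $A$, the reduced crossed product $A\rtimes_rP$ lies in the full corner of $(A\otimes C_0(\Om_{P\subseteq G}))\rtimes_rG$ determined by $E_P$. The \emph{$K$-theoretic Toeplitz condition} asks that this inclusion be a $K$-theory isomorphism for all $A$. It holds if $E_P\lambda_gE_P\in C^*_\lambda(P)$ for all $g\in G$ \cite[Lemma 4.4]{CEL}. Theorem \ref{thm-formula} gives at once the following extension of \cite[Theorem 4.7]{CEL}.

\begin{theorem}
Suppose that $P\subseteq G$ satisfies the $K$-theoretic Toeplitz condition and that $\Om_{P\subseteq G}$ has a cyclic basis indexed by $I$. If $G$ satisfies the Baum-Connes conjecture for $A\otimes C_0(I)$ and $A\otimes C_0(\Om_{P\subseteq G})$, then
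\[
K_*(A\rtimes_rP)\cong\bigoplus_{[i]\in G\backslash I}K_*(A\rtimes_rG_i).
\]
\end{theorem}

When all constructible right $P$-ideals in $G$ are principal, the right hand side is $K_*(A\rtimes_rP^*)$ \cite[Theorem 5.1]{CEL}. For torsion-free groups we can say exactly when this conclusion holds.

\begin{corollary}
Let $G$ be torsion-free and satisfy the Baum-Connes conjecture with coefficients. For a submonoid $P\subseteq G$ the following are equivalent:
\begin{enumerate}
\item For each $g\in G$, the function $1_{P\cap gP}$ is an integral linear combination of functions $1_{pP}$ with $p\in P$.
\item The $K$-theoretic Toeplitz condition holds, and $A\rtimes_rP^*\to A\rtimes_rP$ is a $K$-theory isomorphism for every $G$-algebra $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
Consider $f=\sum_jc_j1_{g_jP}$ with distinct sets $g_jP$ and $c_j\neq0$. If $g_kP$ is maximal among these sets, then $f(g_k)=c_k$. So the functions $1_{gP}$, indexed by $G/P^*$, are linearly independent. If $f=1_{P\cap gP}$, we see in the same way that the maximal sets, and hence all $g_jP$, lie in $P\cap gP$. Since the $1_{gP}$ generate the ring $C_c(\Om_{P\subseteq G},\ZZ)$, condition (1) says that they form a cyclic basis. Moreover, (1) gives
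\[
E_P\lambda_gE_P=E_{P\cap gP}\lambda_g=\sum_jc_jV_{g_j}V_{g^{-1}g_j}^*\in C^*_\lambda(P),
\]
where $V_p$ is the isometry of $p\in P$. So (1) implies the $K$-theoretic Toeplitz condition.

The computations in \cite[Lemma 3.16 and proof of Theorem 5.1]{CEL} do not use independence. They show that $\Phi_A$, for the family $(1_{gP})$, is induced by $A\rtimes_rP^*\to A\rtimes_rP$ followed by the inclusion into $(A\otimes C_0(\Om_{P\subseteq G}))\rtimes_rG$. Both implications now follow from Theorem \ref{thm-formula}.
\end{proof}

\section{Convex sets and the case of coarsely embeddable groups}\label{sec-convex}

The orthants which meet a convex set form a lopsided set in the sense of Lawrence \cite{Law}. The basis in the following lemma is of the kind studied by Varchenko and Gelfand \cite{VG}. For a finite set $Z$ and an open convex set $W\subseteq\RR^Z$ put
\begin{align*}
X(W)&=\{\sigma\in\{\pm1\}^Z:\text{ some }c\in W\text{ has }\sigma_zc_z>0\text{ for all }z\},\\
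I(W)&=\{F\subseteq Z:\text{ some }c\in W\text{ vanishes on }F\}.
\end{align*}
Let $V_F$ denote the set of sign vectors which are equal to $1$ on $F$.

\begin{lemma}\label{lem-orthants}
The functions $1_{V_F}$, $F\in I(W)$, form a basis of $C(X(W),\ZZ)$.
\end{lemma}
\begin{proof}
This is clear if $Z$ or $W$ is empty. Otherwise pick $z\in Z$. Let $W'$ be the projection of $W$ to $\RR^{Z\smallsetminus\{z\}}$ and let $W''=W\cap\{c_z=0\}$. Both are open convex subsets of $\RR^{Z\smallsetminus\{z\}}$. Forgetting the coordinate $z$ maps $X(W)$ onto $X(W')$. Since $W$ is open and convex, the fiber over $\tau$ has two points exactly when $\tau\in X(W'')$. We obtain an exact sequence
\[
0\to C(X(W'),\ZZ)\to C(X(W),\ZZ)\xrightarrow{\ d\ }C(X(W''),\ZZ)\to0
\]
with $df(\tau)=f(\tau,1)-f(\tau,-1)$. The members of $I(W)$ are the sets $F\in I(W')$ and the sets $F\cup\{z\}$ with $F\in I(W'')$. As $d1_{V_{F\cup\{z\}}}=1_{V_F}$, the lemma follows by induction on $|Z|$.
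\end{proof}

Now let $Z$ be a $G$-set. Let $C\subseteq\RR^Z$ be a non-empty invariant convex set whose projection $C_S\subseteq\RR^S$ is open for every finite $S\subseteq Z$. Put
\[
\Om_C=\varprojlim_SX(C_S)\subseteq\{\pm1\}^Z,\qquad I_C=\{F\subseteq Z\text{ finite}:0\in C_F\}.
\]
Then $\Om_C$ is a non-empty compact $G$-space. The $G$-set $I_C$ contains $\emptyset$.

\begin{proposition}\label{prop-convex}
The sets $V_F\cap\Om_C$, $F\in I_C$, form a cyclic basis of $\Om_C$.
\end{proposition}
\begin{proof}
Let $g$ have finite order and let $S\subseteq Z$ be finite and $g$-invariant. Regard $W=(C_S)^g$ as an open convex subset of $\RR^{\langle g\rangle\backslash S}$. Averaging over $\langle g\rangle$ shows that a $g$-invariant orthant, or a $g$-invariant coordinate subspace, meets $C_S$ if and only if it meets $W$. Hence $X(C_S)^g=X(W)$ and $I(C_S)^g=I(W)$. By Lemma \ref{lem-orthants}, the $1_{V_F}$ with $F\in I_C^g$ and $F\subseteq S$ form a basis of $C(X(C_S)^g,\ZZ)$. Now pass to the limit over $S$.
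\end{proof}

\begin{proposition}\label{prop-cover}
For every non-empty compact $G$-space $Y$ there is a compact totally disconnected $G$-space $\Om$ with
\begin{enumerate}
\item a continuous equivariant map $\Om\to\Prob(Y)$, and
\item a cyclic basis of compact open sets whose index set consists of one fixed point and of points with finite stabilizers.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(u_m)$ be a dense sequence in $C(Y,\RR)$. Put $Z=G\times\NN$ and $u_{(g,m)}=gu_m$. Let $C$ consist of those $c\in\RR^Z$ for which there is $\mu\in\Prob(Y)$ with $|c_z-\mu(u_z)|<1$ for all $z$. This set is convex and invariant, and its finite projections are open. Take $\Om=\Om_C$. As $G$ acts freely on $Z$, (2) follows from Proposition \ref{prop-convex}.

Let $\sigma\in\Om$. By compactness of $\Prob(Y)$ there is a measure $\mu$ with
\begin{equation}\label{eq-measure}
\sigma_z\,\mu(u_z)\geq-1\quad\text{for all }z\in Z.
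\end{equation}
It is unique: if $\mu\neq\nu$, then some $u_z$ satisfies $\mu(u_z)>1$ and $\nu(u_z)<-1$, so \eqref{eq-measure} fails for one of the two. The map $\sigma\mapsto\mu$ is equivariant and has closed graph. Hence it is continuous.
\end{proof}

\begin{example}\label{ex-noregular}
Let $G$ be non-amenable and choose $Y$ without an invariant probability measure. By (1), the space $\Om$ has no finite orbit. It therefore has no invariant regular basis. Indeed, finitely many members of such a basis would cover $\Om$, and by independence every member would lie in one of them. So the maximal members would form a non-empty finite $G$-set. Each maximal $V$ determines a point of $\Om$, namely the character which sends $1_V$ to $1$ and all other basis elements to $0$. This would give a finite orbit. The same reasoning excludes bases given by locally finite weak semilattices.
\end{example}

\begin{theorem}\label{thm-coarse}
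Suppose that $G$ embeds coarsely into Hilbert space. Then there is a compact totally disconnected $G$-space $\Om$, with a cyclic basis of compact open sets, such that for every $G$-algebra $A$ the following are equivalent:
\begin{enumerate}
\item $\Phi_A$ is bijective;
\item $G$ satisfies the Baum-Connes conjecture for $A$.
\end{enumerate}
In particular, \textup{(K)} is equivalent to the conjecture with coefficients.
\end{theorem}
\begin{proof}
We choose $Y$ as in \cite{STY}; the passage to probability measures is due to Higson \cite{Hig}. Let $\phi$ be a coarse embedding of $G$, with a proper right invariant metric, into Hilbert space. The functions
\[
\psi(y,g)=\|\phi(y)-\phi(gy)\|^2
\]
are bounded in $y\in G$ for each $g$, and $\inf_y\psi(y,g)\to\infty$ as $g\to\infty$. Let $Y$ be the spectrum of the unital invariant C*-subalgebra of $\ell^\infty(G)$ which they generate. Then $\psi$ extends to a continuous proper function of negative type on $Y\rtimes G$. Integrating in $y$ gives such a function on $\Prob(Y)\rtimes G$.

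Let $\Om$ be the space of Proposition \ref{prop-cover}, with index set $I$. We can pull the function back to $\Om\rtimes G$, so $O_*(A\otimes C(\Om))=0$. On the other hand $O_*(A\otimes C_0(I))=O_*(A)$, since the orbits with finite stabilizers contribute nothing. Now apply Theorem \ref{thm-formula}(1).
\end{proof}

\section{The converse for arbitrary groups}\label{sec-general}

In this section we resolve spaces by spaces with a cyclic basis. This follows the pattern of the independent resolutions of \cite{LN,LM}, which go back to \cite[Remark 3.22]{CEL}.

Let $\mathcal R$ be the full subcategory of $KK^G$ on the objects $C_0(G/H)$ with $H$ finite. It has countably many objects and morphisms. By a \emph{module} we mean an additive contravariant functor from $\mathcal R$ to abelian groups. A totally disconnected $G$-space $X$ gives a countable module
\[
M(X)=KK^G(\,\cdot\,,C_0(X)),\qquad M(X)(C_0(G/H))=K^0_H(X).
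\]
The countable free modules are the $M(I)$, where $I$ is a $G$-set with finite stabilizers. Since $K^1_H$ vanishes, a closed invariant set $X'\subseteq X$ gives an exact sequence $0\to M(X\smallsetminus X')\to M(X)\to M(X')\to0$.

We shall use one example repeatedly. Let $\sigma$ be a finite set and let $v\in\sigma$, viewed also as a constant element of the shift space $\sigma^G$. Consider the cylinder sets which prescribe values different from $v$ on a non-empty finite subset of $G$. They form an invariant regular basis of $\sigma^G\smallsetminus\{v\}$, with finite stabilizers. Hence $M(\sigma^G\smallsetminus\{v\})$ is free.

\begin{lemma}\label{lem-pd}
Assume \textup{(K)}. If $M(X)$ has finite projective dimension, then $O_*(A\otimes C_0(X))=0$ for all $A$.
\end{lemma}
\begin{proof}
Suppose first that $M(X)\cong M(I)$ is free. By \eqref{eq-adj} and the Yoneda lemma, the isomorphism is induced by classes in the groups $K^0_{G_i}(X)$, one for each orbit. These are represented by bundles and define an invariant family. It is a cyclic basis by Proposition \ref{prop-finite}. Now (K) and Theorem \ref{thm-formula} give $O_*(A\otimes C_0(X))\cong O_*(A\otimes C_0(I))=0$.

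If $M(X)$ is projective, then by the Eilenberg swindle $M(X\sqcup J)$ is free for a suitable $G$-set $J$, and the conclusion follows.

For the induction step put $S=\{0,1\}^G\smallsetminus\{0\}$ and $T=S\smallsetminus\{1\}$. There is an exact sequence
\[
0\to M(X\times T)\to M(X\times S)\to M(X)\to0.
\]
We claim that the middle term is free. Tensoring the weak equivalence given by the regular basis of $S$ with $C_0(X)$, we see that it is a direct sum of modules $M(X\times G/H)=M(G\times_HX)$ with $H$ finite. Apply Lemma \ref{lem-limit} to the $H$-space $X$. It presents $M(G\times_HX)$ as the limit of the free modules $M(G\times_H(T_m\smallsetminus\{\infty\}))$. If $s:T_m\to T_{m+1}$ is the section, the corresponding connecting map is split injective with free cokernel $M(G\times_H(T_{m+1}\smallsetminus sT_m))$. This proves the claim.

So if $M(X)$ is not projective, $M(X\times T)$ has smaller projective dimension. By induction the lemma holds for $X\times T$ and for $X\times S$. Lemma \ref{lem-exact}, applied to the two fixed points of $\{0,1\}^G$, provides the six-term sequence for $O_*$ which gives it for $X$.
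\end{proof}

The module of a point can have infinite projective dimension. We shall construct a space whose module is flat, but which behaves like a Moore space as far as $O_*$ is concerned. Let $Y$ be a finite simplicial complex. We regard its simplices $\sigma$ as non-empty sets of vertices and let $G$ act trivially on the realization $|Y|$. Put
\[
\widetilde Y=\bigcup_{\sigma\in Y}\sigma^G.
\]
This is a compact totally disconnected $G$-space, which depends functorially on $Y$ for simplicial maps.

\begin{lemma}\label{lem-nerve}
Assume \textup{(K)}. There is an isomorphism
\[
O_*(A\otimes C(\widetilde Y))\cong O_*(A\otimes C(|Y|))
\]
which is natural for simplicial maps.
\end{lemma}
\begin{proof}
Let $\widehat Y=\bigcup_\sigma\sigma^G\times|\sigma|$. We show, by induction on the number of simplices, that the projections from $\widehat Y$ to $\widetilde Y$ and to $|Y|$ induce isomorphisms. If $Y$ is a full simplex $\sigma$, this holds because $|\sigma|$ is contractible and because Lemma \ref{lem-pd} applies to $\sigma^G\smallsetminus\{v\}$.

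Otherwise write $Y=Y'\cup\sigma$, where $\sigma$ is a maximal simplex and $Y'\cap\sigma=\partial\sigma$. The three functors $\widetilde Y$, $\widehat Y$ and $|Y|$ preserve unions and intersections of subcomplexes. Every simplex is a simplicial retract of any complex containing it. So Lemma \ref{lem-exact} gives six-term sequences for all pairs of complexes, and hence Mayer-Vietoris sequences. The five lemma completes the induction.
\end{proof}

Write $C^\bullet(\sd Y)$ for the integral cochain complex of the barycentric subdivision of $Y$.

\begin{lemma}\label{lem-tor}
Suppose that two simplicial maps $Y'\to Y$ induce chain homotopic maps $C^\bullet(\sd Y)\to C^\bullet(\sd Y')$. Then they induce the same map
\[
\Tor_1^{\mathcal R}(M(\widetilde Y),L)\to\Tor_1^{\mathcal R}(M(\widetilde{Y'}),L)
\]
for every additive covariant functor $L$ from $\mathcal R$ to abelian groups.
\end{lemma}
\begin{proof}
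Consider the normalized cochain complex
\[
D^n=\bigoplus_{\sigma_0\subsetneq\dots\subsetneq\sigma_n}M(\sigma_0^G)
\]
of the poset of simplices. It is bounded and natural in $Y$. We claim that $0\to M(\widetilde Y)\to D^0\to D^1\to\cdots$ is exact. Evaluate at $C_0(G/H)$. The result is the inductive limit of the analogous sequences formed with the finite $H$-sets $\sigma^F$, where $F\subseteq G$ is finite, non-empty and $H$-invariant. Each of these is a direct sum over the $H$-orbits of points $c\in\bigcup_\sigma\sigma^F$. The summand for $c$ is the augmented cochain complex, with coefficients in $R(H_c)$, of the poset $\{\sigma:\sigma\supseteq c(F)\}$. This poset has a least element, which proves the claim.

The maps $\sigma^G\to\mathrm{pt}$ embed $M(\mathrm{pt})\otimes C^\bullet(\sd Y)$ into $D^\bullet$. The terms of the quotient are direct sums of modules isomorphic to some $M(\sigma^G\smallsetminus\{v\})$. So the quotient is a bounded complex of free modules in cohomological degrees $\geq0$, and its hyper-$\Tor_j$ vanishes for $j\geq1$. We obtain a natural isomorphism
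\[
\Tor_1^{\mathcal R}\big(M(\mathrm{pt})\otimes C^\bullet(\sd Y),L\big)\cong\Tor_1^{\mathcal R}(M(\widetilde Y),L).
\]
Chain homotopic maps agree on the left hand side.
\end{proof}

We now use a theorem of Adams \cite[\S12]{Ad}. For every prime $p$ there are integers $n,q\geq2$ and a pointed map $\Sigma^qQ\to Q$, where $Q=S^{n-1}\cup_pe^n$ is the Moore space, which induces an isomorphism in $K$-theory. Projective limits along such maps were used in shape theory by Taylor \cite{Tay}.

\begin{theorem}\label{thm-general}
Let $G$ be a countable group with property \textup{(K)}.
\begin{enumerate}
\item For every $G$-algebra $A$, the group $O_*(A)$ is a rational vector space. In other words, the assembly map for $A$ is an isomorphism in $K$-theory with coefficients in $\ZZ/m$, for all $m\geq2$.
\item If $G$ has a finite dimensional classifying space for proper actions, then $G$ satisfies the Baum-Connes conjecture with coefficients.
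\end{enumerate}
\end{theorem}
\begin{proof}
(1) Fix a prime $p$. By simplicial approximation we can choose, one after the other, finite pointed complexes $Y_k\simeq\Sigma^{kq}Q$ and pointed simplicial maps $f_k:Y_{k+1}\to Y_k$ representing the suspensions of the Adams map. We can also arrange that every simplex of $Y_k$ is the image of a simplex of $Y_{k+1}$. To do so, join a copy of each simplex of the connected complex $Y_k$ to the base point of $Y_{k+1}$ by a sufficiently long path, and extend $f_k$. This does not change the homotopy type.

Let $X_k$ be $\widetilde{Y_k}$ without its base point. The $f_k$ induce injective homomorphisms $C_0(X_k)\to C_0(X_{k+1})$. Define the totally disconnected $G$-space $X$ by $C_0(X)=\varinjlim C_0(X_k)$.

The reduced integral cohomology of $Y_k$ is concentrated in degree $n+kq$. Hence $f_k$ induces a null-homotopic map of reduced cochain complexes, and on cochains it is homotopic to the constant map. By Lemma \ref{lem-tor} it induces zero on the direct summand $\Tor_1^{\mathcal R}(M(X_k),L)$ of $\Tor_1^{\mathcal R}(M(\widetilde{Y_k}),L)$, for every $L$. So $M(X)=\varinjlim M(X_k)$ is flat. By Lazard's theorem for functor categories \cite{OR}, a flat module is a filtered colimit of finitely generated free ones. Since $\mathcal R$ and $M(X)$ are countable, we may take a sequential colimit. The telescope sequence then shows that $M(X)$ has projective dimension at most one.

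Let $y_k$ be the base point of $Y_k$. Lemmas \ref{lem-pd} and \ref{lem-nerve} give
\[
0=O_*(A\otimes C_0(X))\cong\varinjlim_kO_*\big(A\otimes C_0(|Y_k|\smallsetminus\{y_k\})\big).
\]
The connecting maps on the right are bijective, because the $f_k$ induce $KK$-equivalences by Adams' theorem and the UCT. Therefore $O_*(A\otimes C_0(Q\smallsetminus\mathrm{pt}))=0$. The cofiber sequence of the Moore space shows that multiplication by $p$ is bijective on $O_*(A)$.

(2) By Lemma \ref{lem-pd} it is enough to see that $M(\mathrm{pt})$ has finite projective dimension. Take the barycentric subdivision of a countable finite dimensional simplicial model for the classifying space. The sets $\Delta_j$ of its $j$-simplices have finite stabilizers, and the face maps are equivariant. Any map $\varphi:I\to J$ of $G$-sets induces a module map $M(I)\to M(J)$, the direct image of bundles, by means of the invariant family $i\mapsto\delta_{\varphi(i)}$. We get a finite complex
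\[
0\to M(\Delta_d)\to\dots\to M(\Delta_0)\to M(\mathrm{pt})\to0.
\]
Its value at $C_0(G/H)$ is the augmented Bredon chain complex of the classifying space, viewed as an $H$-complex, with coefficients in the representation ring. It is exact because this $H$-complex is equivariantly contractible.
\end{proof}

\section{The case of regular bases and linear groups}\label{sec-linear}

We now work with regular bases only. The aim is to find a space with an invariant regular basis and a fixed point whose complement is amenable.

Let $k$ be a local field, archimedean or not, and let $G\to\GL_n(k)$ be a homomorphism, with $n\geq2$. Let $\Fl$ be the compact space of full flags in $k^n$. It has its Pl\"ucker embedding into the projective space of $W=\bigotimes_{j=1}^{n-1}\bigwedge^jk^n$. Let $Y\subseteq W$ be the closed cone over the image and let $\pi:Y\smallsetminus\{0\}\to\Fl$ be the projection. Fix a norm on $W$, and let $E$ be the $G$-set of all non-empty finite intersections of sets
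\[
g\cdot\{y\in Y:\|y\|\leq1/m\},\qquad g\in G,\ m\geq1.
\]
Its members are compact neighborhoods of $0$ in $Y$.

Let $\Om\subseteq\{0,1\}^E$ be the space of filters in $E$, that is, of non-empty subsets which are closed upwards and under finite intersections. The compact open sets $V_K=\{\omega:K\in\omega\}$, $K\in E$, separate points, cover $\Om$ and satisfy $V_K\cap V_{K'}=V_{K\cap K'}$. They are independent, because the principal filter of $K$ lies in $V_{K'}$ only if $K\subseteq K'$. So they form an invariant regular basis. The filter $E$ itself is a fixed point. We put $U=\Om\smallsetminus\{E\}$.

\begin{lemma}\label{lem-borel}
There are equivariant Borel maps $E\to\Prob(\Fl)$ and $U\to\Prob(\Fl)$.
\end{lemma}
\begin{proof}
For a compact set $K\subseteq Y$ with $0\in K\neq\{0\}$, let $m_K$ be the measure of Lemma \ref{lem-measure}. Restrict it to $K\smallsetminus\{0\}$, normalize, and push forward along $\pi$. This is an equivariant Borel assignment with values in $\Prob(\Fl)$. It gives the first map.

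For a filter $\omega$ put $K_\omega=\bigcap_{K\in\omega}K$. By compactness, an open subset of $Y$ contains $K_\omega$ if and only if it contains a member of $\omega$. This is an open condition on $\omega$, so $\omega\mapsto K_\omega$ is Borel for the Hausdorff metric. Moreover, if $K_\omega=\{0\}$, then every member of $E$ contains a member of $\omega$, and so $\omega=E$. For $\omega\in U$ we can therefore apply the above assignment to $K_\omega$.
\end{proof}

\begin{lemma}\label{lem-sub}
Property \textup{(KR)} passes to subgroups.
\end{lemma}
\begin{proof}
Let $H\subseteq G$ and let $X$ be an $H$-space with an invariant regular basis. The translates of this basis form an invariant regular basis of $G\times_HX$, whose $KK^G$-class is induced from that of $X$. For a $G$-algebra $B$, Green's imprimitivity theorem identifies the maps $\Phi_B$ for the two spaces. Finally, an $H$-algebra $A$ is a direct summand of the restriction of $\Ind_H^GA$ to $H$.
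\end{proof}

\begin{theorem}\label{thm-linear}
Suppose that every finitely generated subgroup of $G$ is isomorphic to a discrete subgroup of some product $\GL_n(k_1)\times\dots\times\GL_n(k_r)$ with local fields $k_j$. Then $G$ has property \textup{(KR)} if and only if it satisfies the Baum-Connes conjecture with coefficients.

This applies to all discrete subgroups of $\GL_n$ over a local field, and to all subgroups of $\GL_n$ over the algebraic closure of a global field.
\end{theorem}
\begin{proof}
One direction is the theorem of \cite{CEL}. Assume (KR). The conjecture with coefficients passes to increasing unions \cite{BMP}. So by Lemma \ref{lem-sub} we may suppose that $G$ itself is discrete in $\prod_{j=1}^r\GL_n(k_j)$. Let $\Fl_j$, $E_j$, $\Om_j$ and $U_j$ be the objects attached to the $j$-th factor. The compact space $\prod_j\Fl_j$ is the quotient of the product by a closed solvable subgroup. Hence $G$ acts amenably on it, and $G$ is exact \cite[Chapter 5]{BO}.

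For $0\leq j\leq r$ consider the following assertion.
\begin{itemize}
\item[$(*_j)$] If a $G$-space $X$ has equivariant Borel maps to $\Prob(\Fl_l)$ for $1\leq l\leq j$, then $O_*(A\otimes C_0(X))=0$ for all $A$.
\end{itemize}
For $j=r$, product measures give an equivariant Borel map from $X$ to $\Prob(\prod_l\Fl_l)$. Amenability provides continuous maps $\prod_l\Fl_l\to\Prob(G)$ which are approximately equivariant, uniformly on the product. Integrating them, we obtain Borel maps $X\to\Prob(G)$ with the same property. Borel amenability implies topological amenability \cite{Ren}, so $(*_r)$ follows from Proposition \ref{prop-BC}(3).

Assume $(*_j)$ and let $X$ be as in $(*_{j-1})$. By Lemma \ref{lem-borel}, the assertion $(*_j)$ applies to $X\times E_j$ and to $X\times U_j$. Property (KR) and Theorem \ref{thm-formula}(1), with coefficients $A\otimes C_0(X)$, give
\[
O_*(A\otimes C_0(X\times\Om_j))\cong O_*(A\otimes C_0(X\times E_j))=0.
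\]
Since $G$ is exact, the extension
\[
0\to C_0(X\times U_j)\to C_0(X\times\Om_j)\to C_0(X)\to0
\]
yields $O_*(A\otimes C_0(X))=0$. This is $(*_{j-1})$. We arrive at $(*_0)$, which for $X=\mathrm{pt}$ is the conjecture.

For the last statement, a finitely generated subgroup of $\GL_n$ over the algebraic closure of a global field lies in $\GL_n$ of a ring of $S$-integers in a global field. Here $S$ is a finite non-empty set of places containing the archimedean ones. Such a ring is discrete in the product of the completions at the places in $S$.
\end{proof}

\begin{question}
Does (K) imply $O_*(A)\otimes\QQ=0$ for every countable group? Does (KR) imply the Baum-Connes conjecture with coefficients for every exact group?
\end{question}

\section{Appendix: Canonical measures on compact subsets of a vector space}

Let $W$ be a finite dimensional vector space over a local field $k$. Let $\mathcal C$ be the set of compact subsets $K\subseteq W$ with $0\in K\neq\{0\}$, equipped with the Hausdorff metric.

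\begin{lemma}\label{lem-measure}
There is a $\GL(W)$-equivariant Borel map $K\mapsto m_K$ from $\mathcal C$ to $\Prob(W)$ such that $m_K(K)=1$ and $m_K(K\smallsetminus\{0\})>0$.
\end{lemma}
\begin{proof}
Fix a non-trivial continuous additive character $\chi$ of $k$. Let $W_K$ be the span of $K$. Then $\|\lambda\|_K=\max_{w\in K}|\lambda(w)|$ is a norm on the dual space $W_K^*$. Let $\nu_K$ be the probability measure on $W_K^*$ whose density with respect to Haar measure is proportional to $e^{-\|\lambda\|_K}$. For $\mu\in\Prob(W_K)$ put
\[
\mathcal E_K(\mu)=\int_{W_K^*}\Big|\int_{W_K}\chi(\lambda(w))\,d\mu(w)\Big|^2d\nu_K(\lambda).
\]
This function is weakly continuous. It is strictly convex, since $\nu_K$ has full support and a measure is determined by its Fourier transform. So it has a unique minimizer $m_K$ on $\Prob(K)$. All point masses have the value $1$, and $K$ has at least two points. By strict convexity $m_K$ is not a point mass. The construction is equivariant.

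The dimension of $W_K$ is lower semicontinuous in $K$. So it remains to prove that $m_{K_j}\to m_K$ whenever $K_j\to K$ and $\dim W_{K_j}=\dim W_K$. Approximating a basis of $W_K$ contained in $K$ by elements of $K_j$, we find $a_j\to1$ in $\GL(W)$ with $a_jW_{K_j}=W_K$. By equivariance we may therefore assume that $W_{K_j}=W_K$.

Then $\|\lambda\|_{K_j}/\|\lambda\|_K\to1$ uniformly in $\lambda\neq0$. Hence $\nu_{K_j}\to\nu_K$ in total variation, and $\mathcal E_{K_j}\to\mathcal E_K$ uniformly. The measures $m_{K_j}$ live on a common compact set, and each of their weak limit points is supported in $K$. Every probability measure on $K$ is a weak limit of probability measures on the $K_j$. So each limit point minimizes $\mathcal E_K$ on $\Prob(K)$, and equals $m_K$.
\end{proof}

\end{document}
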